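\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the gap lemma in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without case distinctions, of Yavicoli's Gap Lemma for thick compact sets in $\R^d$. If the two sets were disjoint, an extremal choice would produce two balls of their constructions, each containing a child of the other, that violate the thickness hypothesis. The same argument lowers the thickness threshold when the sets have different denseness constants.
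\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Historical background}

The thickness of a Cantor set in the line measures how long the intervals in its construction are, compared with the gaps next to them. It was defined by S.~Newhouse \cite{Newhouse70, Newhouse79} in his work on persistent homoclinic tangencies. His Gap Lemma says that two Cantor sets whose thicknesses have product greater than $1$ must meet, unless one of them lies in a connected component of the complement of the other.

Several notions of thickness are now available in higher dimensions. S.~Biebler \cite{Biebler} proved a gap lemma for limit sets of holomorphic iterated function systems in the plane. K.~Falconer and A.~Yavicoli \cite{FY} defined a thickness through the components of the complement; R.~Howat \cite{Howat} showed that a gap lemma for it requires additional hypotheses, and proved an affine version. A.~Yavicoli \cite{Y} defined a thickness through systems of balls, and proved a Gap Lemma that holds in every dimension and applies to totally disconnected sets. It has been used to find intervals of distances in every direction \cite{Y} and, by S.~Sandberg-Clark and K.~Taylor \cite{ST}, to find arithmetic progressions and triangles in thick sets.

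The purpose of this note is to simplify the proof of this last Gap Lemma. The only earlier proof that we know of is the one in \cite[Section 3]{Y}, an induction whose step splits into several cases. In \S\ref{subsec:comparison} we explain which ideas we take from it, and why the cases disappear. No result from the papers above is used in our proofs.

\subsection{Thickness and statement of the Gap Lemma}

The definitions that follow are those of \cite{Y}. Fix a norm on $\R^d$, with distance $\dist$. Balls are closed, $B[x,\rho]$ is the ball of center $x$ and radius $\rho$, and for $B=B[x,\rho]$ we write $\rad(B)=\rho$ and $aB=B[x,a\rho]$.

A \emph{system of balls} is a family $\{S_I\}_I$ of balls indexed by finite words, starting from a root $S_\emptyset$, in which each $S_I$ contains its finitely many \emph{children} $S_{I,1},\dots,S_{I,k_I}$ ($k_I\ge1$), and the radii tend to $0$ along every infinite branch. Children may overlap. The length $\ell(I)$ of $I$ is the \emph{level} of $S_I$, and the system \emph{generates} the compact set
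\[
C=\bigcap_{n\ge0}\ \bigcup_{\ell(I)=n}S_I .
\]
We usually omit the word, and write $S$ for a ball of the system and $S'$ for one of its children. The size of the holes of $C$ in $S$ is measured by
\[
h(S):=\max_{y\in S}\dist(y,C).
\]
When there are two systems, $h(S)$ refers to the set generated by the system from which $S$ is taken.

\begin{definition}[Thickness]
The thickness of $C$ with respect to $\{S_I\}_I$ is
\[
\tau(C,\{S_I\}_I):=\inf\frac{\rad(S')}{h(S)},
\]
where $S$ runs over the system and $S'$ over the children of $S$. Quotients with $h(S)=0$ are read as $+\infty$.
\end{definition}

\begin{definition}[Uniform denseness]
A system is $r$-uniformly dense if, for each of its balls $S$, any ball inside $S$ of radius at least $r\rad(S)$ contains a child of $S$.
\end{definition}

\begin{theorem}[Gap Lemma, {\cite[Theorem 3]{Y}}]\label{thm:gap}
For $j=1,2$, let $C^j\subseteq\R^d$ be generated by a system of balls $\{S^j_I\}_I$, and put $\tau_j:=\tau(C^j,\{S^j_I\}_I)$. Suppose that, for some $r\in(0,\frac12)$,
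\begin{enumerate}[\rm(i)]
\item\label{h:tau} $\tau_1\tau_2\ge \frac{1}{(1-2r)^2}$,
\item\label{h:start} $(1-2r)S^2_\emptyset$ meets $C^1$,
\item\label{h:roots} $\rad(S^1_\emptyset)\ge r\rad(S^2_\emptyset)$,
\item\label{h:dense} both systems are $r$-uniformly dense.
\end{enumerate}
Then $C^1\cap C^2\neq\emptyset$.
\end{theorem}

Two comments on the hypotheses are in order.
\begin{enumerate}
\item The statement in \cite{Y} also assumes that $\rad(S^2_\emptyset)\ge r\rad(S^1_\emptyset)$. We claim no novelty for omitting this, since the original argument can be run without it as well.
\item The two systems need not share the constant $r$. Keeping the constants separate gives a lower threshold in \eqref{h:tau} with the same proof; see Section \ref{sec:two}.
\end{enumerate}

\section{Basic properties and earlier proofs}

In this section we record three elementary facts about systems of balls, none of which involves thickness or denseness. We then compare our argument with its predecessors.

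\subsection{Systems of balls}

\begin{lemma}\label{lem:basic}
Let $C$ be generated by a system of balls with root $S_\emptyset$, and let $\rho>0$.
\begin{enumerate}[\rm(a)]
\item\label{b:meets} Every ball of the system meets $C$.
\item\label{b:finite} Only finitely many words $I$ satisfy $\rad(S_I)\ge\rho$.
\item\label{b:stop} If $x\in C$ and $\rho\le\rad(S_\emptyset)$, then some ball $S$ of the system has a child $S'$ with $x\in S'$ and $\rad(S')<\rho\le\rad(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{b:meets} The balls along an infinite branch through the given ball are compact and nested, so they have a common point. It belongs to $C$.

\eqref{b:finite} These words form a finitely branching tree with no infinite branch. Such a tree is finite, by K\H{o}nig's lemma.

\eqref{b:stop} The point $x$ lies in a ball of each level, hence by \eqref{b:finite} in one of radius less than $\rho$. Let $S'$ be such a ball of least level. It is not the root, and we take $S$ to be its parent.
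\end{proof}

\subsection{Comparison with the proofs of Biebler and Yavicoli}
\label{subsec:comparison}

The idea of following pieces of one construction whose central part meets the other set comes from Biebler \cite[Section 4]{Biebler}. Yavicoli \cite[Section 3]{Y} allowed the piece to come from either construction, and took the central part of a ball $T$ to be $(1-2r)T$. We keep both of these ideas. Our last step, the multiplication of two crossed inequalities, is the classical one from Newhouse's lemma (see \cite[Section 2]{Survey}).

The difference lies in the scale at which the other set is examined. Given a point $x$ of that set in the central part of $T$, both earlier proofs go down through the pieces $S$ containing $x$, and stop at a scale fixed by the \emph{holes} in $T$. In \cite{Y}, $S$ is the last ball with $(1-2r)\rad(S)\ge h(T)$. There may be no such ball, which requires a separate estimate. The proof then splits according to the size of $S$. If $S$ is large, it is shown to contain a child of $T$, through further subcases and a construction on the line joining the two centers. If $S$ is small, it lies inside $T$, and the sets exchange roles.

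We stop instead at the scale $r\rad(T)$, which does not depend on the holes. The two consecutive balls $S\supseteq S'$ on either side of this scale give both inclusions at once: $S$ contains a child of $T$, and $T$ contains the child $S'$ of $S$. The first inclusion comes from a single homothety. Taking $T$ as small as possible then gives two inequalities that hold simultaneously, so there is no alternative to decide and no sequence to construct.

\section{Proof of the Gap Lemma}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose that $C^1\cap C^2=\emptyset$. Call a ball $T$ of either system \emph{pierced} if $(1-2r)T$ meets the set generated by the other system. By \eqref{h:start}, $S^2_\emptyset$ is pierced. A pierced ball meets both sets, so its diameter is at least $\dist(C^1,C^2)>0$; hence there are only finitely many pierced balls (Lemma \ref{lem:basic}\eqref{b:meets},\eqref{b:finite}).

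Let $T$ be a pierced ball of least radius, and put $\rho:=r\rad(T)>0$. Then $\rho\le r\rad(S^2_\emptyset)$, so by \eqref{h:roots} both roots have radius at least $\rho$. From here on we only use this fact, \eqref{h:tau} and \eqref{h:dense}, which are symmetric in the two sets. We may therefore assume that $T$ belongs to the second system. Pick $x\in C^1\cap(1-2r)T$, and note that $B[x,2\rho]\subseteq T$.

By Lemma \ref{lem:basic}\eqref{b:stop}, the first system has a ball $S$ with a child $S'\ni x$ such that
\[
\rad(S')<\rho\le\rad(S).
\]
Shrink $S$ towards $x$ to the ball $B:=x+\frac{\rho}{\rad(S)}(S-x)$, which has radius $\rho$ and lies in $S$ by convexity. Both $S'$ and $B$ contain $x$ and have diameter at most $2\rho$, so both lie in $T$. By \eqref{h:dense}, $B$ contains a child $T'$ of $T$. Thus
\begin{equation}\label{eq:cross}
S'\subseteq T\qquad\text{and}\qquad T'\subseteq S.
\end{equation}

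The balls $S'$ and $T'$ have radius at most $\rho<\rad(T)$, so neither is pierced. That is, the center of $S'$ is at distance greater than $(1-2r)\rad(S')$ from $C^2$, and the center of $T'$ is at distance greater than $(1-2r)\rad(T')$ from $C^1$. By \eqref{eq:cross}, these centers lie in $T$ and $S$ respectively, so
\begin{equation}\label{eq:holes}
h(T)>(1-2r)\rad(S')\qquad\text{and}\qquad h(S)>(1-2r)\rad(T').
\end{equation}
In particular $h(S)$ and $h(T)$ are positive, and
\[
\tau_1\tau_2\le\frac{\rad(S')}{h(S)}\cdot\frac{\rad(T')}{h(T)}<\frac{1}{(1-2r)^2},
\]
contradicting \eqref{h:tau}.
\end{proof}

\section{Application: sets with different denseness constants}
\label{sec:two}

If the two systems are uniformly dense with constants $r_1$ and $r_2$, then Theorem \ref{thm:gap} applies with $r=\max\{r_1,r_2\}$. However, each inequality in \eqref{eq:holes} needs the constant of only one system, and this gives the following refinement.

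\begin{proposition}\label{prop:two}
For $j=1,2$, let $r_j\in(0,\frac12)$, and let $C^j\subseteq\R^d$ be generated by an $r_j$-uniformly dense system $\{S^j_I\}_I$, with thickness $\tau_j$. Suppose that $(1-2r_2)S^2_\emptyset$ meets $C^1$, that $\rad(S^1_\emptyset)\ge r_2\rad(S^2_\emptyset)$, and that
\[
\tau_1\tau_2\ge\frac{1}{(1-2r_1)(1-2r_2)}.
\]
Then $C^1\cap C^2\ne\emptyset$.
\end{proposition}

For example, when $r_1=\frac{9}{20}$ and $r_2=\frac14$, it is enough that $\tau_1\tau_2\ge20$, whereas Theorem \ref{thm:gap} asks for $\tau_1\tau_2\ge100$.

\begin{proof}[Proof of Proposition \ref{prop:two}]
Suppose that the sets are disjoint, and call a ball $T$ of the $j$-th system pierced if $(1-2r_j)T$ meets $C^{3-j}$. As before, $S^2_\emptyset$ is pierced and there is a pierced ball $T$ of least radius. If it belongs to the $j$-th system, put $\rho:=r_j\rad(T)$. Then
\[
0<\rho\le r_j\rad(S^2_\emptyset)\le\rad(S^{3-j}_\emptyset),
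\]
where the last inequality is trivial for $j=1$ and is a hypothesis for $j=2$. So we can apply the construction of Section \ref{sec:proof} to a point of $C^{3-j}\cap(1-2r_j)T$. It gives a ball $S$ of the other system, and children $S'$ of $S$ and $T'$ of $T$, of radius at most $\rho$, that satisfy \eqref{eq:cross}. Neither child is pierced, so
\[
h(T)>(1-2r_{3-j})\rad(S')\qquad\text{and}\qquad h(S)>(1-2r_j)\rad(T').
\]
Multiplying, we get $\tau_1\tau_2<(1-2r_1)^{-1}(1-2r_2)^{-1}$, a contradiction.
\end{proof}

\end{document}
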